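\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{Theorem}{Theorem}
\newtheorem{lemma}[Theorem]{Lemma}
\newtheorem*{TI}{Theorem I}
\newtheorem*{TII}{Theorem II}
\newtheorem*{TIII}{Theorem III}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\dx}{\partial_x}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Non-uniqueness of smooth solutions]{Non-uniqueness of smooth solutions for high order\\ equations of Korteweg-de Vries type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every odd $n\ge7$ we exhibit equations of Korteweg-de Vries type of order $n$, with polynomial nonlinearity, which have two different real solutions in $C^\infty([0,T];H^\infty(\R))$ with the same initial datum. This occurs for a dense set of data. For these equations unique continuation from two times also fails under the decay $\exp(-bx_+^{n/(n-1)})$, however large $b$ is. The order of the nonlinearity in our examples is optimal, and so is, up to the endpoint, the decay rate of the solutions.
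\end{abstract}
\maketitle

\section{Introduction}
We study the uniqueness of real solutions of
\begin{equation}\label{ec}
\partial_tu+(-1)^{k+1}\dx^nu+P(u,\dx u,\dots,\dx^pu)=0,\qquad x\in\R,
\end{equation}
where $n=2k+1$, $p\le n-1$, and $P$ is a real polynomial with no constant or linear terms. This class contains the Korteweg-de Vries (KdV) equation and its hierarchy. In our examples
\begin{equation}\label{poli}
P=G(u)\,\dx^pu,\qquad G(0)=0,\quad G'(0)\ne0,\quad G^{(4)}(0)\neq0,
\end{equation}
with $G$ a polynomial. The simplest of them is
\[\partial_tu+\dx^7u+(u+u^4)\,\dx^4u=0.\]

In \cite{KPV}, Kenig, Ponce and Vega showed that every equation \eqref{ec} is locally well-posed in Sobolev spaces with a polynomial weight. The weight is unnecessary for large classes of third order equations (Harrop-Griffiths \cite{HG}) and for the KdV hierarchy (Kenig and Pilod \cite{KP}). In general it serves to ensure a condition of Mizohata type \cite{Mz} for the linearized equation. In \cite{Pi}, Pilod proved that for quadratic nonlinearities containing $u\,\dx^pu$ with $p>k$ there is no $C^2$ flow map in any $H^s(\R)$. Recent ill-posedness results based on the failure of such conditions can be found in \cite{JO} and \cite{KO}. These results do not produce two solutions with the same datum.

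Weights also appear in the theory of unique continuation. In \cite{EKPV}, Escauriaza, Kenig, Ponce and Vega proved that two solutions of the KdV equation coincide if their difference $w$ decays as $\exp(-bx_+^{3/2})$, with $b$ large, at two times. Dawson \cite{D} treated the fifth order, and Isaza \cite{I} all odd orders. In \cite{I} the decay required of $w$ is $\exp(-bx_+^{n/(n-1)})$, with $b=b(n)$, when $p\le k$, and $\exp(-x_+^{4/3+\epsilon})$ for a class containing the KdV hierarchy. Besides the decay of $w$, polynomial decay is assumed there for each of the two solutions.

Our goal is to determine whether smooth solutions of \eqref{ec} have any uniqueness property without such an assumption. We prove that in general they are not even determined by their initial values. We suppose that
\begin{equation}\label{par}
p\ \text{ is even},\qquad k<p\le n-3,\qquad \frac12<\sigma<\frac p{n-1},
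\end{equation}
which is possible for every odd $n\geq7$. We say that a smooth function $u(x,t)$ \emph{decays at rate} $\sigma$ if $|\dx^ju|\le C_j(1+|x|)^{-\sigma}$ for all $j$, uniformly in $t$. Since $\sigma>1/2$, a solution on $[0,T]$ with this property belongs to $C^\infty([0,T];H^\infty(\R))$.

\begin{TI}
Assume \eqref{par}. There is a set of data $u_0\in H^\infty(\R)$, dense in every $H^m(\R)$, with the following property. For some $T>0$, equation \eqref{ec}-\eqref{poli} has two solutions $u_1,u_2\in C^\infty([0,T];H^\infty(\R))$, decaying at rate $\sigma$, such that
\[u_1(0)=u_2(0)=u_0,\qquad u_1(T)\ne u_2(T).\]
\end{TI}

\begin{TII}
Assume \eqref{par} and let $b>0$. Equation \eqref{ec}-\eqref{poli} has two solutions $u_1,u_2\in C^\infty([0,1];H^\infty(\R))$, decaying at rate $\sigma$, whose difference $w$ satisfies
\[w(t)=0\ \text{ for }0\le t\le\tfrac12,\qquad w(1)\in L^2\bigl(e^{2bx_+^{n/(n-1)}}dx\bigr),\qquad w(1)\neq0.\]
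\end{TII}

The next result is a simple application of the smoothing effect of Kato \cite{K}. We include it to show that Theorem I is sharp.

\begin{TIII}
Let $2\le p\le n-2$ and $l=\lfloor p/2\rfloor$. Let $u_1,u_2\in C([0,T];H^{3n}(\R))$ be solutions of \eqref{ec} with $u_1(0)=u_2(0)$. Suppose that either $2l\le k$, or there is $\sigma>l/k$ such that $|\dx^ju_i|\le C(1+x)^{-\sigma}$ for $x>0$, $j\le2p$ and $i=1,2$. Then $u_1\equiv u_2$.
\end{TIII}

Thus, for $n\ge7$, uniqueness in $H^\infty(\R)$ holds for all nonlinearities of order at most $p$ if and only if $2\lfloor p/2\rfloor\le k$. For the equations in Theorem I the critical decay rate is $p/(n-1)$. We do not treat this endpoint, nor the case $G(u)=u$. The equations of the KdV hierarchy are not among our examples.

As far as we know, Theorem I is the first example of non-uniqueness of $H^\infty$ solutions in the class \eqref{ec}. The closest result known to us is due to M\'etivier \cite{Me}, who found non-unique local $C^\infty$ solutions of some analytic nonlinear noncharacteristic Cauchy problems in several variables.

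For the proof we reverse time and make two solutions merge. A tail of size $|x|^{-\sigma}$ then damps a wave of frequency $N$ at a rate at least $N^{p-(n-1)\sigma}$. To remove a small difference between two solutions we send in such a wave, with opposite signs in the two solutions. Two much faster wave packets collide over it and convert a small part of it into a low frequency profile, which cancels the difference. The wave is then absorbed by the tail, and a much smaller difference remains. Infinitely many such steps fit in a finite time.

Several of these ideas have a history. The transfer of a solution to ever higher frequencies underlies the linear counterexamples of Pli\'s \cite{Pl} and Miller \cite{Mi}, in which the coefficients can be chosen freely. The alternation of control and dissipation comes from Lebeau and Robbiano \cite{LR}. High frequency interactions are used to create prescribed low frequencies in the non-uniqueness results for rough data of Christ \cite{C} and of Coiculescu and Palasek \cite{CP}. Our expansions are a form of resonant geometric optics \cite{JMR}.

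Section \ref{energy} contains the energy estimates. In section \ref{coll} we construct the collision, and in section \ref{abs} we prove the absorption and carry out the iteration. Theorems I, II and III are proved in section \ref{main}.

We write $D=-i\dx$, $\rho=(1+x^2)^{1/2}$, $x_+=\max(x,0)$, and $\|\cdot\|$ for the norm of $L^2(\R)$. The letters $C$ and $c$ stand for positive constants. We fix smooth functions $0\le\chi,\chi_0\le1$ such that $\chi=1$ on $[-1,1]$, $\supp\chi\subset[-2,2]$, $\chi_0=1$ on $(-\infty,0]$, and $\chi_0=0$ on $[1,\infty)$.

\section{Energy estimates}\label{energy}
In this section we solve the equation in both time directions near a slowly decaying function. From now on we assume \eqref{par}, except in the proof of Theorem III. Note that $k\geq 3$ and $p\geq4$. After multiplying $u$ by a constant, \eqref{ec}-\eqref{poli} becomes
\[\widetilde E(u):=\partial_tu-iD^nu-g(u)D^pu=0,\]
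where $g$ is a real polynomial with $g(0)=0$, $g'(0)=1$ and $g^{(4)}(0)\ne0$. The change $(x,t)\mapsto(-x,-t)$ turns it into
\[E(u):=\partial_tu-iD^nu+g(u)D^pu=0.\]

We call $\omega>0$ \emph{slowly varying} if $\omega(x)\le C\omega(y)$ for $|x-y|\le1$. On a unit interval $I$ we have
\begin{equation}\label{GN}
\int_I(\dx^lf)^2\le\delta^{r-l}\int_I(\dx^rf)^2+C\delta^{-l}\int_If^2,\qquad 0\le l<r,\quad0<\delta\le1.
\end{equation}
We sum over unit intervals, either this inequality or its multiplicative form with H\"older's inequality. For slowly varying $\omega$ and $0<\theta<1$ this gives
\begin{align}
\int\omega(\dx^lf)^2&\le\e\int\omega(\dx^rf)^2+C_\e\int\omega f^2,&& l<r,\label{int1}\\
\|\omega^{1-\theta}\dx^lf\|&\le C\|\omega f\|^{1-\theta}\|f\|_{H^m}^\theta,&& l\le\theta m,\label{int2}\\
\rho^2|\dx^jf|&\le C\|\rho^4f\|^{1/2}\|f\|_{H^{2j+2}}^{1/2}.\label{int3}
\end{align}
For real $f$, integration by parts yields
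\begin{equation}\label{ibp}
\int\psi f\,\dx^jf=\sum_{2l\le j}c_{j,l}\int\psi^{(j-2l)}(\dx^lf)^2.
\end{equation}
The leading term of $2\int\psi f\,iD^nf$ is $-n\int\psi'(\dx^kf)^2$, and that of $\int\psi fD^pf$ is $\int\psi(\dx^{p/2}f)^2$.

A weight $\vp>0$ is \emph{admissible} if $0<\vp'\le C\vp$ and $|\vp^{(j)}|\le C\vp'$ for $2\le j\le n+1$. An example is $\vp_0=3+\arctan x$. Sums and products of admissible weights are admissible.

\begin{lemma}\label{basic}
Let $\vp$ be admissible, let $\omega$ be bounded and slowly varying, and let $\gamma$ be a real function with
\begin{equation}\label{gam}
|\dx^j\gamma|\le C\omega\quad(0\le j\le p),\qquad\gamma\ge c\,\omega-C\vp'/\vp.
\end{equation}
Let $\mathcal Aq=iD^nq-\gamma D^pq+\sum_{j=1}^{p}c_j(\dx^j\gamma)\dx^{p-j}q$, with real constants $c_j$. Then
\[2\,\mathrm{Re}\int\vp\,\bar q\,\mathcal Aq\le-c\,\mathcal D(q)+C\int\vp|q|^2,\quad\text{where}\quad \mathcal D(q):=\sum_{l\le p/2}\int\vp\,\omega|\dx^lq|^2.\]
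\end{lemma}
\begin{proof}
We may take $q$ real. By \eqref{ibp} and \eqref{gam}, and since $p/2<k$, the left-hand side is at most
\[-n\int\vp'(\dx^kq)^2+C\sum_{l<k}\int\vp'(\dx^lq)^2-c\int\vp\,\omega(\dx^{p/2}q)^2+C\sum_{l<p/2}\int\vp\,\omega(\dx^lq)^2.\]
It remains to apply \eqref{int1} with the weights $\vp'$ and $\vp\,\omega$.
\end{proof}

For a small $\delta_0>0$ we define the tail $a$ and two norms by
\[a=\delta_0\,\chi_0\,\rho^{-\sigma},\qquad\|v\|_m^2=\sum_{j\le m}\int\vp_0(\dx^jv)^2,\qquad\tn v^2=\|v\|_{8k}^2+\|\rho^4v\|^2.\]

\begin{lemma}\label{flow}
There is $\e_0>0$ with the following property. If $\delta_0\le\e_0$, $u_0\in H^\infty$ and $\tn{u_0-a}\le\e_0$, then $E(u)=0$ has a solution $u\in C^\infty([0,1];H^\infty)$ with $u(0)=u_0$, $\tn{u-a}\le1$ and $|g^{(4)}(u)|\ge c$. Moreover, with constants independent of $\delta_0$:

\noindent{\rm(a)} $\|u(t)-a\|_m+\delta_0\le e^{C_mt}(\|u_0-a\|_m+\delta_0)$ for all $m$, and the same holds for $\tn\cdot$.

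\noindent{\rm(b)} If $U\in C^1([0,t];H^n)$ and $|U|+|D^pU|\le C$, then
\[\|u(t)-U(t)\|\le C\|u_0-U(0)\|+C\int_0^t\|E(U)\|.\]

\noindent{\rm(c)} If $q$ is the difference of two such solutions and $r\ge1$ is an integer, then
\[\|\rho^rq(t)\|^{1/r}\le e^{C_rt}\Bigl(\|\rho^rq(0)\|^{1/r}+C_r\,t\sup_{[0,t]}\|q\|_{H^{2kr}}^{1/r}\Bigr).\]

\noindent{\rm(d)} For such $q$ and any $x_0$, $\int_{x_0}^\infty q(t)^2\le C\int\min(1,e^{x-x_0})\,q(0)^2$.
\end{lemma}
\begin{proof}
Let $v=u-a$ and suppose that $\tn v\le1$. By \eqref{int3}, $|\dx^jv|\le C\rho^{-2}$ for $j\le p$. Since $g(a)\ge a/2$, the function $\gamma=g(u)$ satisfies \eqref{gam} with
\begin{equation}\label{om}\omega=a+\rho^{-2}\end{equation}
and any admissible $\vp$ such that $\vp'/\vp\ge\vp_0'/\vp_0$.

We apply $\dx^m$ to $\partial_tv-iD^nv+g(u)D^pu=iD^na$ and consider the terms $\dx^j(g(u))\,\dx^{m-j}D^pu$. If $j<p$, the part coming from $D^pv$ is covered by Lemma \ref{basic} with $q=\dx^mv$, and the part coming from $D^pa$ has norm at most $C_m\delta_0$. If $j\ge p$, we apply Moser's product estimate to the bounded functions $\dx^p(g(u))$ and $D^pu$, which share $m-p$ derivatives. This bounds the norm by $C_m\|u\|_{H^m}$. Thus (a) holds for $\|\cdot\|_m$.

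Now let $\partial_tq-iD^nq+g(u)D^pq=F$. We repeat the proof of Lemma \ref{basic} with the weight $\rho^{2r}$. The terms not absorbed are bounded by $C\|\rho^rq\|^2+C\sum_{l\le k}\int\rho^{2r-1}(\dx^lq)^2$. Hence \eqref{int2} with $\theta=1/(2r)$ gives
\begin{equation}\label{wt}
\frac d{dt}\|\rho^rq\|^2\le C\|\rho^rq\|^2+C\|\rho^rq\|^{2-1/r}\|q\|_{H^{2kr}}^{1/r}+2\|\rho^rq\|\|\rho^rF\|.
\end{equation}
The computation is justified by first using $\rho/(1+\e\rho)$ in place of $\rho$. For $q=v$ we have $F=iD^na-g(u)D^pa$ and $\|\rho^4F\|\le C\delta_0$, so (a) holds for $\tn\cdot$. If $\e_0$ is small, $\tn v$ therefore stays small on $[0,1]$, and $|g^{(4)}(u)|\geq c$.

Existence follows by parabolic regularization. We add $\e D^{n+1}v$ to the equation for $v$, which is then locally solvable by Duhamel's formula. By \eqref{ibp} and \eqref{int1} the new term preserves the above estimates, uniformly in $\e\le1$. We let $\e\to0$ by local compactness.

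Finally, $q=u-U$ satisfies
\begin{equation}\label{dif}
\partial_tq-iD^nq+g(u)D^pq=-(g(u)-g(U))D^pU-E(U),
\end{equation}
and the first term on the right is bounded by $C|q|$. We get (b) from Lemma \ref{basic} with $\vp=\vp_0$, (d) from the same lemma with $\vp=\vp_0/(1+e^{x_0-x})$, and (c) from \eqref{wt}.
\end{proof}

From now on, a solution of $E(u)=0$ with given datum means the one provided by Lemma \ref{flow}. The next lemma will allow us to pass from a half-line to the whole line.

\begin{lemma}\label{glue}
Given $f\in C_c^\infty(\R)$ and $K>0$, there are $T_0\in(0,\frac12)$ and $C_0$ with the following property. Let $T\le T_0$ and let $U\in C^\infty([0,T];H^\infty)$ vanish for $x\le0$. Suppose that $\widetilde E(U)$ vanishes for $x\ge1$, and that $\|U\|_{H^{8k+n}}+\|\widetilde E(U)\|_{H^{8k}}\le K$. Then there is $v\in C^\infty([0,T];H^\infty)$ such that $v(0)=f$, $\widetilde E(U+v)=0$, $\|\rho^4v\|\le C_0$, and
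\begin{equation}\label{expo}
\int e^{\lambda x}v(t)^2\,dx\le e^{C_0(\lambda+\lambda^nt)}\qquad\text{for all }\lambda\ge1.
\end{equation}
\end{lemma}
\begin{proof}
With the same regularization, it suffices to prove a priori bounds for
\[\partial_tv-iD^nv-g(U+v)D^pv=(g(U+v)-g(U))D^pU-\widetilde E(U).\]
The datum and the forcing have compact support, so the regularized solutions decay faster than any exponential. Let $\vp=\vp_0+e^x$ and $\omega=\vp'/\vp$. Then $\omega\ge c\rho^{-2}$ everywhere, and $\omega\ge c$ for $x\ge0$. Put
\[\mathcal E_m=\sum_{j\le m}\int\vp(\dx^jv)^2+\|\rho^4v\|^2.\]
While $\mathcal E_{8k}\le\mathcal E_{8k}(0)+1$, \eqref{int3} shows that $\gamma=-g(U+v)$ satisfies \eqref{gam}.

We apply $\dx^m$ to the equation. Apart from $\dx^m\widetilde E(U)$, each term not covered by Lemma \ref{basic} is a product containing at least one factor $\dx^jv$. The orders of these factors are at most $m$ and add up to at most $m+p$. We put the highest one in $L^2(\vp\,dx)$ and all other factors in $L^\infty$.

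For $\|\rho^4v\|$, the dispersive term is treated as in \eqref{wt}. The integral of $\rho^8g(U+v)\,vD^pv$ is bounded by $C\mathcal E_{8k}$ on $x>0$. On $x<0$ it is bounded by $C\|\rho^4v\|\|\rho^2D^pv\|\le C\mathcal E_{8k}$. We obtain $\mathcal E_{8k}'\le C(f,K)$, which determines $T_0$. For $m>8k$ we obtain $\mathcal E_m'\le C(U,\mathcal E_{m-1})(1+\mathcal E_m)$, which bounds all $\mathcal E_m$ on $[0,T]$.

Lastly, by \eqref{ibp},
\[\frac d{dt}\int e^{\lambda x}v^2\le-n\lambda\int e^{\lambda x}(\dx^kv)^2+C\sum_{l<k}\lambda^{n-2l}\int e^{\lambda x}(\dx^lv)^2+Ce^\lambda.\]
By \eqref{int1} in the variable $\lambda x$, this is at most $C\lambda^n\int e^{\lambda x}v^2+Ce^\lambda$. The regularization adds $C\e\lambda^{n+1}\int e^{\lambda x}v^2$, which disappears in the limit. This proves \eqref{expo}.
\end{proof}

\section{Collision of wave packets}\label{coll}
In this section we convert a small difference between two solutions of $E(u)=0$ into a single wave of high frequency. For this we allow ourselves to add to the solutions, at two instants, functions supported in $x>1/2$. We call these functions \emph{impulses}.

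For a large parameter $X$ and an integer $s$ we put
\[N=X^{4p},\qquad R=N^{2k},\qquad M=R^3,\qquad\eta=X^{-s}.\]
We always take $s\ge s_0$, where $s_0$ is defined by $X^{s_0}=M^{20n}$. We consider data $u_0^\pm\in H^\infty$, with difference $w_0=u_0^+-u_0^-$, such that
\begin{equation}\label{H}
\begin{gathered}
\tn{u_0^\pm-a}+\delta_0\le\e_0/4,\qquad\|w_0\|\le\eta^{24},\\
\|u_0^\pm\|_{H^m}\le X^{m/2},\qquad\|\rho^mw_0\|\le X^{m/2}\qquad(1\le m\le m_0).
\end{gathered}
\end{equation}

The construction depends on an integer $L$, the number of steps in our iterations. The parameters are chosen in the order $s,L,m_0,X$. Constants may depend on $\delta_0$, $s$, $L$ and the order of the derivative being estimated, but not on $X$ or $u_0^\pm$. Only finitely many derivatives are lost in the construction. Accordingly, bounds on derivatives are asserted up to any prescribed order, provided $m_0$ is large enough.

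A quantity is \emph{negligible} if, given $\nu$, it is at most $X^{-\nu}$ once $L$, $m_0$ and $X$ are large. For functions this refers to the $L^2$ norm. For a function $A(x)$ or $A(x,\tau)$ we write
\[A=O(\delta)\quad\text{if}\quad|\dx^i\partial_\tau^jA|\le C\delta X^{i+j}.\]
A map has \emph{Lipschitz constant} $O(\ell)$ if it sends arguments which are $O(1)$ and differ by $O(\delta)$ to values which differ by $O(\ell\delta)$.

\begin{Theorem}\label{collision}
Assume \eqref{H}. There are times $0<t_1<t_2\le N^{-k}$ and real functions $I_0^\pm,I_1^\pm\in C_c^\infty((\frac12,M))$ such that
\begin{equation}\label{imp}
\|I_i^\pm\|_{H^m}\le C_m\,\eta\,M^{2m+1}\qquad\text{for all }m\ge0\text{, regardless of }m_0,
\end{equation}
and the following holds. Let $u^\pm$ solve $E(u)=0$ starting from $u_0^\pm+I_0^\pm$, with $I_1^\pm$ added at time $t_1$. Then, up to a negligible error,
\begin{equation}\label{out}
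u^\pm(t_2)=Z\pm2B\cos Nx+J.
\end{equation}
Here $Z,B,J\in H^\infty$ are real, do not depend on the sign, and satisfy
\begin{gather*}
\tn{Z-a}\le\e_0/2,\qquad\|Z\|_{H^m}\le CX^m,\qquad B=O(\eta^6),\qquad\|J\|_{H^m}\le C\eta M^{m+1},\\
\supp B\subset[-2X,3],\qquad\supp J\subset[-M,-3R].
\end{gather*}
\end{Theorem}

Let $z$ be the solution with datum $\frac12(u_0^++u_0^-)$. We will construct approximate solutions $z+V$ backwards in time, starting from a state of the form \eqref{out}. We have
\[E(z+V)=\partial_tV-iD^nV+\mathcal N(V),\qquad\mathcal N(V)=g(z+V)D^p(z+V)-g(z)D^pz.\]
Put $t_1=X^2N^{-2k}$ and $t_2=t_1+2RM^{-2k}$. There are two stages, each with a frequency scale $\Lambda$ and a rescaled time $\tau$:
\begin{align*}
&\text{stage A:}&&0\le t\le t_1,&&\Lambda=N,&&\tau=N^{2k}(t-t_1)\in[-X^2,0];\\
&\text{stage B:}&&t_1\le t\le t_2,&&\Lambda=M,&&\tau=M^{2k}(t-t_1)-R\in[-R,R].
\end{align*}
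By \eqref{H}, Lemma \ref{flow}(a) and the equation, in both stages
\begin{equation}\label{zz}z=O(1),\qquad z-z|_{t=0}=O(X^{-1}).\end{equation}

In each stage $V=\sum_\phi A_\phi(x,\tau)e^{i\phi}$ is a finite sum with $A_{-\phi}=\overline{A_\phi}$. The phases $\phi=\xi x+\xi'\tau$ are integer combinations of given generators, and we index them by their integer coefficients. We put $\Omega_\phi=\xi'-\Lambda^{-2k}\xi^n$.

In stage A the phases are $\phi=lNx+jN\tau$, so that $\Omega_\phi=N(j-l^n)$. We call $\phi$ \emph{resonant} if $j=l^n$, and give it the speed $v_\phi=nl^{2k}$.

In stage B let $v_1=n$ and $v_2=n\pi^{2k}$. Define $N_1,N_2$ by $N_1+N_2=N$ and $N_1v_1+N_2v_2=0$. The generators are
\[\theta_1=M(x+\tau),\qquad\theta_2=M(\pi x+\pi^n\tau),\qquad\psi_i=N_i(x+v_i\tau),\quad i=1,2.\]
Note that $\psi_1+\psi_2=Nx$. For $\phi=m_1\theta_1+m_2\theta_2+l_1\psi_1+l_2\psi_2$ and $\zeta=m_1+\pi m_2$,
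\[\Omega_\phi=M(m_1+\pi^nm_2-\zeta^n)+\sum_{i=1}^2l_iN_i(v_i-n\zeta^{2k})+O(N^2/M).\]
As $\pi$ is transcendental, the first term vanishes only if $(m_1,m_2)$ is $(0,0)$, $(\pm1,0)$ or $(0,\pm1)$. In these cases the sum vanishes only if $l_1=l_2$, $l_2=0$ or $l_1=0$, respectively. We therefore call \emph{resonant} the phases
\[l(\psi_1+\psi_2),\ \text{ with speed }v_\phi=0,\qquad\text{and}\qquad\pm\theta_i+l\psi_i,\ \text{ with speed }v_\phi=v_i.\]
For them $\Omega_\phi=O(N^2/M)$ and $n(\xi/M)^{2k}=v_\phi+O(N/M)$. In both stages, each non-resonant phase satisfies $|\Omega_\phi|\ge c_\phi N$ for large $X$.

Let $\mathcal L_\phi=\partial_\tau-v_\phi\dx$ if $\phi$ is resonant, and $\mathcal L_\phi=i\Omega_\phi$ otherwise. The amplitude of $e^{i\phi}$ in $\Lambda^{-2k}E(z+V)$ is
\[\partial_\tau A_\phi+i\xi'A_\phi-i\Lambda^{-2k}(\xi+D)^nA_\phi+\Lambda^{-2k}\mathcal N_\phi(A)=:\mathcal L_\phi A_\phi+\mathcal R_\phi(A).\]
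The polynomial differential operator $\mathcal R$ vanishes at $A=0$. The term $\Lambda^{-2k}\mathcal N_\phi$ has Lipschitz constant $O(\Lambda^{p-2k})$, and $p-2k\le-2$. Expanding $(\xi+D)^n$ we see that $\mathcal R_\phi$ has Lipschitz constant $O(X)$ if $\phi$ is non-resonant. If $\phi$ is resonant, the constant is $O(X^2/N)$ in stage A and $O(N^2/M)$ in stage B.

At the end of each stage we impose terminal conditions. In stage B we prescribe the resonant amplitudes. In stage A we prescribe, for each $l$, the sum over $j$ of the amplitudes of $lNx+jN\tau$; exactly one of these phases is resonant. Let $A^{(0)}$ solve $\mathcal LA=0$ with the terminal conditions, and let $\mathcal K$ be the inverse of $\mathcal L$ with zero terminal conditions. We define
\begin{equation}\label{iter}
A^{(r+1)}=A^{(0)}-\mathcal K\mathcal R(A^{(r)}),\qquad V=\sum_\phi A_\phi^{(L)}e^{i\phi}.
\end{equation}
The operator $\mathcal K$ divides by $i\Omega_\phi$, or integrates along characteristics for a time at most $X^2$ in stage A and $2R$ in stage B. Since $X^4/N$ and $RN^2/M$ are less than $X^{-3}$,
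\begin{equation}\label{contr}
\mathcal K\mathcal R\ \text{ and }\ A^{(0)}\mapsto A^{(L)}-A^{(0)}\quad\text{have Lipschitz constant }O(X^{-3}).
\end{equation}

We now choose the terminal data. Fix a real $b_1\in C_c^\infty((-1,1))$ with $\|b_1\|=1$. Let $b_2(y)=\chi(y/(C_1X))$, where $C_1\geq1$ is so large that $b_2(x+v_2\tau)=1$ whenever $|x|\le2X$ and $|x+v_1\tau|\le1$. Put
\[\alpha_i=2\eta\,b_i(x+v_i\tau)\bigl(\cos\theta_i+\cos(\theta_i+\psi_i)\bigr),\qquad i=1,2.\]
Let $V_0(x)$ and $B(x)$ be real functions such that
\begin{equation}\label{VB}
V_0,B=O(1),\qquad\supp V_0\subset[-2v_2R,3],\qquad\supp B\subset[-2X,3].
\end{equation}
In stage B we take for $A^{(0)}$ the amplitudes of
\[V^{(0)}=V_0+2B\cos(\psi_1+\psi_2)+\alpha_1+\alpha_2.\]
Let $H_l(x)$ be the amplitude of $l(\psi_1+\psi_2)=lNx$ in $V$ at $\tau=-R$. The functions $H_l$ are the terminal data of stage A. Finally, let $\mathcal T(V_0,B)$ be the amplitude of the zero phase at $t=0$.

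\begin{lemma}\label{struct}
Assume \eqref{VB}. Then:

\noindent{\rm(i)} In both stages $E(z+V)$ is negligible, uniformly in $t$. The amplitudes are supported in $|x|\le CR$, and they are $O(\eta)$ if $V_0,B=O(\eta)$.

\noindent{\rm(ii)} $V(t_2)=V_0+2B\cos Nx+J$, where $J$ is supported in $x\le-3R$ and does not depend on $B$.

\noindent{\rm(iii)} $V(t_1+)-V(t_1-)$ is supported in $x\ge3R$.

\noindent{\rm(iv)} $V|_{t=0}=\mathcal T(V_0,B)$ for $x\le3$. The function $\mathcal T(V_0,B)$ vanishes for $x<-2v_2R$, and it does not depend on $B$ for $x<-2X$.
\end{lemma}
\begin{proof}
The amplitudes of $E(z+V)$ are $\Lambda^{2k}(\mathcal R(A^{(L)})-\mathcal R(A^{(L-1)}))=O(\Lambda^{2k}X^{1-3L})$. The rest of (i) follows from \eqref{contr} and the fact that only finitely many speeds occur.

The operations in \eqref{iter} are either local or are integrations along $x+v_\phi\tau=\text{const}$ towards later times, with $v_\phi\ge0$. Hence, for any $x_0$, the amplitudes in $x<x_0$ depend only on the terminal data in $x<x_0$. This proves the second sentence of (iv), and shows that $V$ does not depend on $B$ for $x<-2X$.

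In stage B let $S_i=\{|x+v_i\tau|\le2C_1X\}$ and $\Gamma_i=\Z\theta_i+\Z\psi_i$ for $i=1,2$. Let $\Gamma_0=\Z(\psi_1+\psi_2)$ and $S_0=\{|x|\le C_2X\}$, where $C_2\geq2$ is such that $S_1\cap S_2\subset S_0$. We claim that $(x,\tau)\in\supp A^{(r)}_\phi$ only if $\phi$ belongs to the sum of those groups $\Gamma_i$, $i=0,1,2$, for which $(x,\tau)\in S_i$.

This is true for $r=0$, and it is preserved by products, derivatives and division by $\Omega_\phi$. For $\phi=\pm\theta_i+l\psi_i$ it says that the support lies in $S_i$. For $\phi\in\Gamma_0\setminus\{0\}$ it says that the support lies in $S_0$. These sets are unions of characteristics of $\mathcal L_\phi$, so the property is also preserved by $\mathcal K$, and the claim follows. The strips $S_1,S_2$ lie in $x\le-3R$ when $\tau=R$, and in $x\ge3R$ when $\tau=-R$. This proves (ii) and (iii).

In stage A the data $H_l$ with $l\ne0$ are supported in $|x|\le C_2X$, and every nonzero resonant phase has speed at least $n$. By induction, all amplitudes with $\phi\ne0$ are supported in $x+n\tau\ge-C_2X$. At $\tau=-X^2$ this set lies in $x>3$, which completes the proof of (iv).
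\end{proof}

The maps $H_l$ and $\mathcal T$ are polynomials in $(\eta,V_0,B)$, that is, finite sums of multilinear operators. Here we regard the factor $\eta$ in $\alpha_i$ as a free variable in $[-1,1]$; the estimates \eqref{contr} hold uniformly in it. By Lagrange interpolation in scalar multiples of the variables, a bound for such a polynomial is inherited by each of its homogeneous parts. The next lemma computes the effect of the collision.

\begin{lemma}\label{key}
Let $\mu=M^{p-2k}$, $\kappa=\mu\eta^4$ and $\Theta(x)=\frac4n(1+\pi^p)\,g^{(4)}(z|_{t=0})$. If \eqref{VB} holds and $V_0=O(X^{-1})$, then the part of $\mathcal T(V_0,B)$ which is linear in $B$ equals $\kappa\,\Theta B+O(\kappa/X)$.
\end{lemma}
\begin{proof}
Write $H=H^{<}+\eta^4H^{[4]}+O(\eta^5)$, where $H^<$ has degree at most three in $\eta$. In stage B, a term of degree $j$ in $\eta$ and degree $d$ in $B$ has a phase which is the sum of $j$ of the phases $\pm\theta_i,\pm(\theta_i+\psi_i)$ and $d$ of the phases $\pm(\psi_1+\psi_2)$. If the sum of the first $j$ belongs to $\Gamma_0$, each index $i$ occurs an even number of times. When $j\le3$, at most one index then occurs, and this sum lies in $\Gamma_i\cap\Gamma_0=\{0\}$.

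Consequently the change $B\mapsto-B$ multiplies $H_l^<$ by $(-1)^l$. Stage A commutes with the multiplication of the amplitude of $lNx+jN\tau$ by $(-1)^l$. Hence the amplitude $\mathcal T^<$ of the zero phase at $t=0$ produced by the data $H^<$ is even in $B$.

Next we compute $H^{[4]}$. In stage B the non-resonant components of $\mathcal R(A^{(0)})$ come only from $\mathcal N$, and are $O(\mu)$. Thus $A^{(1)}-A^{(0)}=O(RN^2/M)$, and by \eqref{contr} the same holds for every $A^{(r)}-A^{(0)}$. Also, amplitude by amplitude,
\[D^p(z+V^{(0)})=M^p(\alpha_1+\pi^p\alpha_2)+O(M^{p-1}N).\]
For $\phi=l(\psi_1+\psi_2)$ we have
\[\partial_\tau A^{(L)}_\phi=iM^{-2k}(lN+D)^nA_\phi^{(L-1)}-M^{-2k}\mathcal N_\phi(A^{(L-1)}).\]
We denote the amplitude of this phase by $[\,\cdot\,]_l$ and integrate. Since $RN^n/M^p$ and $R^2N^2/M$ are less than $X^{-1}$, we get, uniformly for $|\eta|\le1$,
\begin{equation}\label{Hl}
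H_l=[V^{(0)}]_l+\mu\int_{-R}^R\bigl[g(z+V^{(0)})(\alpha_1+\pi^p\alpha_2)\bigr]_l\,d\tau+O(\mu/X).
\end{equation}
For each $x$ the integrand is supported in a set of length at most $CX$. Hence $H^{[4]}=O(\mu X)$, and \eqref{contr} in stage A gives, for $\eta=X^{-s}$,
\[\mathcal T=\mathcal T^<+\eta^4H_0^{[4]}+O(\kappa X^{-2}+\eta^5)=\mathcal T^<+\eta^4H_0^{[4]}+O(\kappa/X).\]

It remains to find the part of $\eta^4H_0^{[4]}$ which is linear in $B$. The corresponding part of the integrand in \eqref{Hl} is
\[\tfrac16\,g^{(4)}(z+V_0)\,\bigl[2B\cos(\psi_1+\psi_2)\,(\alpha_1+\alpha_2)^3(\alpha_1+\pi^p\alpha_2)\bigr]_0.\]
In the product of the $\alpha$'s only the term $3(1+\pi^p)\alpha_1^2\alpha_2^2$ contributes. The mean of $\alpha_i^2$ in $\theta_i$ is $4\eta^2b_i^2(1+\cos\psi_i)$, and the mean of $\cos\psi_1\cos\psi_2\cos(\psi_1+\psi_2)$ is $1/4$. So the last display equals
\[4(1+\pi^p)\,\eta^4g^{(4)}(z+V_0)\,B(x)\,b_1(x+v_1\tau)^2\,b_2(x+v_2\tau)^2.\]
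On its support $b_2=1$. Since $\int b_1(x+v_1\tau)^2d\tau=1/n$, the lemma follows from \eqref{zz}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{collision}]
Let $h=\frac12\chi(x/X)\,w_0$. By \eqref{H}, $\frac12w_0-h$ is negligible. Also $\|w_0\|_{H^m}\le C\|w_0\|^{1/2}\|w_0\|_{H^{2m}}^{1/2}\le C\eta^{12}X^{m/2}$, so that $h=O(\eta^{11})$.

We want to solve $\mathcal T(V_0,\pm B)=\pm h$ for $x\le2$. Separating the even and odd parts in $B$, we write
\[\mathcal T(V_0,\pm B)=V_0+\mathcal W(V_0,B)\pm\bigl(\kappa\,\Theta B+\mathcal S(V_0,B)\bigr).\]
By \eqref{contr}, $\mathcal W$ has Lipschitz constant $O(X^{-3})$ and $\mathcal W(0,0)=O(\eta)$. Clearly $\mathcal S(V_0,0)=0$.

Suppose that $V_0=O(\eta)$ and $B=O(\eta^6)$. By Lemma \ref{key} and homogeneity, the Lipschitz constant of $\mathcal S$ is $O(\kappa/X+\eta^{12})$ in $B$ and $O(\eta^6)$ in $V_0$. Both are $O(\kappa/X)$, because $\kappa\ge\eta^5$. Moreover $1/\Theta=O(1)$, by Lemma \ref{flow}. Starting from $(0,0)$, we iterate $L$ times the map
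\[(V_0,B)\mapsto\chi_0(x-2)\Bigl(-\mathcal W(V_0,B),\ \frac{h-\mathcal S(V_0,B)}{\kappa\,\Theta}\Bigr).\]
It preserves the bounds $V_0=O(\eta)$ and $B=O(\eta^6)$. It preserves the supports in \eqref{VB}, by Lemma \ref{struct}(iv). On such pairs its Lipschitz constant is $O(X^{-1})$. We thus obtain $V_0$ and $B$ with
\begin{equation}\label{match}
\mathcal T(V_0,\pm B)=\pm h+O(X^{-L})\qquad\text{for }x\le2.
\end{equation}

Let $V^\pm$ be the functions \eqref{iter} corresponding to $(V_0,\pm B)$, and put
\[\tilde I_0^\pm=(1-\chi_0(x-1))\bigl(V^\pm|_{t=0}\mp h\bigr),\qquad\tilde I_1^\pm=V^\pm(t_1+)-V^\pm(t_1-).\]
By Lemma \ref{struct} these functions are supported in $[1,CR]$, and $\|\tilde I_i^\pm\|_{H^m}\le C\eta M^{m+1}$ for $m\le L$. By \eqref{match}, $u_0^\pm+\tilde I_0^\pm-(z+V^\pm)|_{t=0}$ is negligible.

Let $I_i^\pm$ be the mollification of $\tilde I_i^\pm$ at scale $M^{-2}$, by a real kernel in $C_c^\infty((-1,1))$ with integral one and vanishing moments of orders $1,\dots,L-1$. Then \eqref{imp} holds for all $m$, and $\|I_i^\pm-\tilde I_i^\pm\|\le CM^{1-L}$.

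The norms $\tn{I_i^\pm}$ and $\tn{V_0}$ and the time $t_2$ tend to zero as $X\to\infty$. Hence Lemma \ref{flow} applies to $u^\pm$ in both stages. By its part (b), $u^\pm-z-V^\pm$ is negligible on $[0,t_2]$. The theorem follows from Lemma \ref{struct}(ii), with $Z=z(t_2)+V_0$.
\end{proof}

\section{Absorption and merging}\label{abs}
In this section we prove that the wave in \eqref{out} is absorbed in a short time. We then repeat the whole process infinitely often. We keep the conventions of section \ref{coll} and put
\[\vartheta=\tfrac12(p-2k\sigma)\in(0,k).\]

\begin{lemma}\label{absorb}
Continue the solutions of Theorem \ref{collision} up to $t_3=t_2+N^{-\vartheta}$. Then $u^+(t_3)-u^-(t_3)$ is negligible.
\end{lemma}
\begin{proof}
We measure time from $t_2$, so that $0\le t\le N^{-\vartheta}$. Let $y$, $y+q^\pm$ and $y+q^J$ be the solutions with data $Z$, $Z\pm2B\cos Nx$ and $Z+J$. By Lemma \ref{flow}(a),
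\[\|y\|_{H^m}\le CX^m,\qquad\|q^\pm\|_{H^m}\le CN^m,\qquad\|q^J\|_{H^m}\le CM^m.\]

\emph{Step 1: localization in space.} By Lemma \ref{flow}(c), $\|\rho^rq^\pm\|\le C(RN^{-\vartheta})^r$ for any prescribed $r$. Thus $q^\pm$ is negligible on $x\le-R$. By Lemma \ref{flow}(d), $q^\pm$ is negligible on $x\ge X$, and $q^J$ is negligible on $x\ge-R$. By interpolation the same is true of their derivatives.

Each term of $E(y+q^\pm+q^J)$ contains a factor $q^\pm$ or $D^pq^\pm$, and a factor $q^J$ or $D^pq^J$. This function is therefore negligible. By \eqref{out} and Lemma \ref{flow}(b), so is $u^\pm-(y+q^\pm+q^J)$. Hence it suffices to estimate $d=q^+-q^-$.

\emph{Step 2: localization in frequency.} Consider the linearized operator
\[\mathcal Pq=\partial_tq-iD^nq+g(y)D^pq+g'(y)(D^py)\,q,\]
and for $\xi\in\R$ let $Y=X^{-3p}(D-\xi)$. We use Lemma \ref{basic} with $\vp=\vp_0$ and $\omega$ as in \eqref{om}. By \eqref{int3}, $|\dx^jy|\le CX^{2j}\omega$. We have
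\[Y^r\mathcal Pq-\mathcal PY^rq=\sum_{j=1}^r\binom rjX^{-3pj}\Bigl(D^j(g(y))\,D^p+D^j(g'(y)D^py)\Bigr)Y^{r-j}q.\]
We multiply by $\vp_0\overline{Y^rq}$ and integrate, moving $p/2$ derivatives off $D^pY^{r-j}q$. Since $2(j+p)\le3pj$, the $j$th term is at most $C\mathcal D(Y^{r-j}q)^{1/2}\mathcal D(Y^rq)^{1/2}$. By Lemma \ref{basic} and induction on $r$, uniformly in $\xi$,
\begin{equation}\label{env}
\sup_t\|Y^rq\|^2+\int\mathcal D(Y^rq)\,dt\le C\sum_{j\le r}\Bigl(\|Y^jq(0)\|^2+\sup_t\|Y^j\mathcal Pq\|^2\Bigr).
\end{equation}
The initial value problem for $\mathcal P$ is solved by regularization, as in Lemma \ref{flow}.

We say that a finite sum $W=\sum_le^{ilNx}W_l(x,t)$ has size $\delta$ if $\sup_t\|\dx^jW_l\|\le C\delta X^{3pj}$. By \eqref{env} with $\xi=lN$, the inverse $\mathcal P^{-1}$ with zero data, applied term by term, preserves the size. Likewise, the solution $W^{(0)}$ of $\mathcal PW=0$ with datum $Be^{iNx}+Be^{-iNx}$ has size $\eta^5$.

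The map $Q(W)=E(y+W)-\mathcal PW$ is a polynomial in $W$ and $D^pW$ with no terms of degree less than two. On sums of size $\eta^5$ it multiplies the size of differences by at most $C\eta^5N^{p+1}\le X^{-1}$. Let $W^{(r+1)}=W^{(0)}-\mathcal P^{-1}Q(W^{(r)})$. Then $E(y+W^{(L)})=Q(W^{(L)})-Q(W^{(L-1)})$ is negligible. By Lemma \ref{flow}(b), so is $q^+-W^{(L)}$.

The change $B\mapsto-B$ multiplies $W_l^{(r)}$ by $(-1)^l$. Therefore, up to a negligible error,
\[d=2\sum_{l\text{ odd}}e^{ilNx}W_l^{(L)}.\]
Since $X^{3p}/N=X^{-p}$, the Fourier transform of $d$ is negligible on $|\xi|\le N/2$.

\emph{Step 3: decay.} On $[-R,X]$ we have $\omega\ge cR^{-\sigma}$. By Steps 1 and 2, up to negligible terms,
\[\mathcal D(d)\ge cR^{-\sigma}\|\dx^{p/2}d\|^2\ge cR^{-\sigma}N^p\|d\|^2=cN^{2\vartheta}\|d\|^2.\]
By \eqref{dif} and Lemma \ref{basic}, $\frac d{dt}\|d\|_0^2+cN^{2\vartheta}\|d\|_0^2$ is bounded above by a negligible quantity. At $t=N^{-\vartheta}$ we conclude that $\|d\|^2$ is at most $C\exp(-cN^{\vartheta})$ plus a negligible quantity.
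\end{proof}

\begin{Theorem}\label{merge}
Let $\delta_0>0$ be sufficiently small. Let $m_*\ge8k$, $K_*>0$ and $T_*\in(0,1)$. There are $T\in(0,T_*]$ and real functions $u^\pm:[0,T]\to H^\infty$, bounded in every $H^m$, which are smooth solutions of $E(u)=0$ in the region $x<1/2$ and satisfy:

\noindent{\rm(i)} $\tn{u^\pm-a}+\|u^\pm\|_{H^{m_*}}\le C(m_*)\,\delta_0$;

\noindent{\rm(ii)} $w_0=u^+(0)-u^-(0)$ has compact support in $x<-1$, and $\int e^{-x}w_0^2>K_*$;

\noindent{\rm(iii)} $u^+(T)=u^-(T)$.
\end{Theorem}
\begin{proof}
Let $\beta$ be defined by $X^\beta=M^{8k+1}$. For each $s\ge s_0$, Theorem \ref{collision} and Lemma \ref{absorb} provide $m_0(s)$, $X_0(s)$ and constants $C_m(s)$ for \eqref{imp}, with the following property. If $X\ge X_0(s)$ and \eqref{H} holds, then after a \emph{step} of duration at most $2N^{-\vartheta}$ we have
\begin{equation}\label{gain}
\|u^+-u^-\|\le(X^\beta)^{-24(s+1)}.
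\end{equation}
We may assume that $m_0(s)$, $X_0(s)$ and $C_m(s)$ are nondecreasing in $s$.

We perform consecutive steps with parameters $(X_i,s_i)$, where $X_{i+1}=X_i^\beta$ and $s_{i+1}\in\{s_i,s_i+1\}$. We fix $s_1\ge\max(s_0,m_*)$ such that $X^{1-s_1}M^{2m_*+1}\le X^{-1}$. We start from
\[u^-(0)=a,\qquad u^+(0)=a+X_1^{-24s_1}\,b_1(x+X_1^{1/3}).\]
If $X_1$ is large, these data satisfy (ii), and \eqref{H} with $(X_1,s_1)$.

Suppose that $i$ steps have been made, in a total time less than one. We apply parts (a) and (c) of Lemma \ref{flow} between consecutive impulses, and use \eqref{imp}. Since $\eta M\le1$ and $M_{l+1}\geq2M_l$, we obtain, for all $m\ge1$,
\begin{equation}\label{tame}
\|u^\pm\|_{H^m}\le C_m'(s_i)M_i^{2m},\qquad\|\rho^m(u^+-u^-)\|\le C_m'(s_i)M_i^{4km}.
\end{equation}
Here $C'_m(s)$ depends neither on $i$ nor on $X_1$. Choose $X_*(s)\ge X_0(s)$ such that
\[X_*(s)\ge C_m'(s)\ \text{ for }m\le m_0(s+1),\qquad X_*(s)\ge C_m(s)\ \text{ for }m\le s.\]
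We take $X_1\ge X_*(s_1)$. We put $s_{i+1}=s_i+1$ if $X_{i+1}\ge X_*(s_i+1)$, and $s_{i+1}=s_i$ otherwise. Then $X_i\ge X_*(s_i)$ for all $i$, and $s_i\to\infty$. The impulses of the $i$th step satisfy
\begin{equation}\label{sum}
\|I\|_{H^m}\le X_i^{1-s_i}M_i^{2m+1}\qquad\text{for }m\le s_i.
\end{equation}

If $X_1$ is large, the durations of the steps add up to some $T\le T_*$. Moreover, the norms $\tn\cdot$ and $\|\cdot\|_{m_*}$ of $w_0$ and of all the impulses add up to at most $\delta_0$. Lemma \ref{flow}(a) then gives (i), and also the first condition in \eqref{H} if $\delta_0$ is small. Since $X_{i+1}^{m/2}=M_i^{4km+m/2}$, \eqref{gain} and \eqref{tame} give the other conditions in \eqref{H} for $(X_{i+1},s_{i+1})$. Thus the process continues indefinitely.

By \eqref{sum} the impulses are summable in every $H^m$. Hence $u^\pm$, and $\partial_tu^\pm$ between impulses, are bounded in every $H^m$. It follows that $u^\pm(t)$ has a limit in $H^\infty$ as $t\to T$, and (iii) follows from \eqref{gain}. In $x<1/2$ there are no impulses. There all $x$-derivatives of $u^\pm$ are continuous in $t\in[0,T]$, and the equation shows that $u^\pm$ is smooth.
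\end{proof}

\section{Proofs of Theorems I, II and III}\label{main}
\begin{proof}[Proof of Theorem I]
Let $f\in C_c^\infty(\R)$ be real and let $m_*\ge8k+n$. With $u^\pm$ as in Theorem \ref{merge}, define
\[U^\pm(x,t)=\chi_0(1-x)\,u^\pm(-x,T-t),\qquad0\le t\le T.\]
These functions belong to $C^\infty([0,T];H^\infty)$ and vanish for $x\le0$. Moreover $\widetilde E(U^\pm)=0$ for $x\ge1$. By Theorem \ref{merge}(i), if $\delta_0$ is small they satisfy the bound in Lemma \ref{glue} with $K=1$, whatever the values of $K_*$ and $T_*$.

Let $T_0$ and $C_0$ be the constants of that lemma, and choose $T_*\le T_0$ and $K_*=4e^{2C_0}$. We obtain two solutions
\[u_1=U^++v^+,\qquad u_2=U^-+v^-\]
of $\widetilde E(u)=0$ on $\R\times[0,T]$. By \eqref{int3} they decay at rate $\sigma$. By Theorem \ref{merge}(iii) they have the same datum $u_0=U^+(0)+f$.

If $u_1(T)=u_2(T)$, then $w_0(-x)=v^-(x,T)-v^+(x,T)$. Now \eqref{expo} with $\lambda=1$ gives $\int e^{-x}w_0^2\le4e^{2C_0}$, which contradicts Theorem \ref{merge}(ii). Hence $u_1(T)\neq u_2(T)$.

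Finally, $\|u_0-f\|_{H^{m_*}}\le C(m_*)\delta_0$. Since $f$ and $m_*$ are arbitrary and $\delta_0$ is arbitrarily small, the set of these data is dense.
\end{proof}

\begin{proof}[Proof of Theorem II]
We take $f=0$ in the preceding proof. For $x_0\ge4C_0$ we use \eqref{expo} with $\lambda=(x_0/(4C_0T))^{1/(n-1)}$ and obtain
\[\int_{x_0}^{\infty}v^\pm(T)^2\le e^{-\lambda x_0/2}=\exp\bigl(-\tfrac12(4C_0T)^{-1/(n-1)}x_0^{n/(n-1)}\bigr).\]
As $C_0$ does not depend on $T$, we can choose $T_*$ so small that $\frac12(4C_0T)^{-1/(n-1)}\ge3b$. Since $U^+(T)-U^-(T)$ has compact support, it follows that $u_1(T)-u_2(T)\in L^2(e^{2bx_+^{n/(n-1)}}dx)$.

The function $\check u_0(x)=u_0(-x)=\chi_0(1+x)\,u^+(x,T)$ satisfies $\tn{\check u_0-a}\le C\delta_0\le\e_0$ if $\delta_0$ is small. Lemma \ref{flow} gives a solution of $E(u)=0$ on $[0,1]$ with this datum. Its reflection solves $\widetilde E(u)=0$ on $[-1,0]$, decays at rate $\sigma$, and equals $u_0$ at $t=0$. We use it to extend both $u_1$ and $u_2$ to $[T-1,T]$. The extensions are smooth across $t=0$ by the equation. Since $T\le\frac12$, a translation in time completes the proof.
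\end{proof}

\begin{proof}[Proof of Theorem III]
For $\nu\in\Z$ let $I_\nu=[\nu,\nu+1]$. Let $d_\nu$ be the maximum of $|\dx^ju_i|$ on $I_\nu\times[0,T]$, taken over $j\le2p$ and $i=1,2$. By the Sobolev embedding in each variable,
\[d_\nu^2\le C\sum_{i=1}^2\int_0^T\bigl(\|u_i\|_{H^{2p+1}(I_\nu)}^2+\|\partial_tu_i\|_{H^{2p+1}(I_\nu)}^2\bigr)\,dt,\]
so $\sum d_\nu^2<\infty$. Under either hypothesis we thus have $\sum_{\nu\ge0}d_\nu^{k/l}<\infty$. We may assume that some $d_\nu\ne0$, and we put
\[\omega(x)=\sum_{\nu\in\Z}\frac{d_\nu^{k/l}}{\cosh(x-\nu)},\qquad\vp(x)=\exp\Bigl(-\int_x^\infty\omega\Bigr).\]
Then $\omega$ is bounded and slowly varying, $\vp$ is bounded and admissible, and $\vp'=\omega\vp$.

The difference $w=u_1-u_2$ satisfies $\partial_tw-iD^nw+\sum_{j\le p}F_j\dx^jw=0$. The $F_j$ are polynomials without constant term in the derivatives of $u_1,u_2$ of order at most $p$. Hence $|\dx^r(\vp F_j)|\le C\vp\,\omega^{l/k}$ for $r\le p$, and \eqref{ibp} gives
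\[\frac d{dt}\int\vp w^2\le-n\int\vp'(\dx^kw)^2+C\sum_{j<k}\int\vp'(\dx^jw)^2+C\sum_{j\le l}\int\vp\,\omega^{l/k}(\dx^jw)^2.\]
We apply \eqref{int1} to the first sum. For the second, note that $l<k$, and apply \eqref{GN} on each $I_\nu$ with $r=k$ and $\delta=\e\,\omega(\nu)^{1/k}$. Both sums are then bounded by $C\e\int\vp'(\dx^kw)^2+C_\e\int\vp w^2$. For small $\e$ we get $\frac d{dt}\int\vp w^2\le C\int\vp w^2$, and therefore $w\equiv0$.
\end{proof}

\end{document}
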